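# Long non-Desarguesian pseudo-arcs, and pseudo-ovals of order p²

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pavese and Santonastaso constructed non-Desarguesian pseudo-arcs of size about $q^h/h$ in $\mathrm{PG}(hk-1,q)$, for $q>hk$. We construct non-Desarguesian pseudo-arcs of size greater than $q^h/2$ for every $q$, every $h\ge2$ and all $3\le k\le\lfloor q^h/2\rfloor-2$. In the opposite direction, we prove that every pseudo-oval of $\mathrm{PG}(5,p)$ is a pseudo-conic, for every prime $p\ge5$ other than $7$. For these primes this improves Thas's upper bound for all $k\ge4$ when $h=2$.

## 1. Introduction

Let $q$ be a power of a prime $p$, let $h\ge2$ and $k\ge3$, and put $Q=q^h$ and $F=\mathbb F_Q$. Dimensions of subspaces are vector dimensions.

A *pseudo-arc* in $\mathrm{PG}(hk-1,q)$ is a family of $h$-subspaces of $V=\mathbb F_q^{hk}$, any $k$ of which span $V$. Pseudo-arcs correspond to $\mathbb F_q$-linear MDS codes over $F$ with $Q^k$ words [BGL]. A pseudo-arc is *Desarguesian* if it lies in a Desarguesian spread. This holds exactly when its code is equivalent to a linear code [AB].

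The *kernel* of a pseudo-arc is the ring of additive endomorphisms of $V$ that preserve every member. The kernel of a Desarguesian pseudo-arc contains a copy of $F$.

### Previous results

**Upper bound.** Thas [Th] proved that a pseudo-arc has at most $Q+k-1$ members, and at most $Q+k-2$ if $q$ is odd.

**Constructions.** Let $I_q(h)\le (Q-q)/h$ be the number of monic irreducible polynomials of degree $h$ over $\mathbb F_q$. Building on codes from [NS], Pavese and Santonastaso [PS] obtained non-Desarguesian pseudo-arcs of size
$$I_q(h)+q+1\sim Q/h,\qquad\text{provided } q\ge hk+1,\ p\ge h .$$
For composite $h$ one can also apply their construction over an intermediate field.

Neri [Ne] constructed additive twisted Reed–Solomon codes, of length up to $(Q-1)/2$ in odd characteristic. These codes are evaluated on a proper subgroup of $F^*$. In characteristic $2$ they therefore have length at most about $Q/3$, and they give nothing when $Q-1$ is prime.

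**Pseudo-ovals.** A *pseudo-oval* is a pseudo-arc with $k=3$ and $Q+1$ members. It is a *pseudo-conic* if it arises from a conic of $\mathrm{PG}(2,Q)$. No non-Desarguesian pseudo-oval is known. For odd $q$, the classification results I know of concern very small orders, such as $Q=9$ [BGL], or need an extra hypothesis. Examples of such hypotheses are a Desarguesian projection [CTW] and an insoluble transitive group [BP].

### New results

**Theorem 1.** Let $q$ be any prime power, $h\ge2$, $m=\lfloor Q/2\rfloor$ and $3\le k\le m-2$.

**(a)** $\mathrm{PG}(hk-1,q)$ contains a pseudo-arc with kernel $\mathbb F_q$, of size $m+2$ if $q>2$ and of size $m+1$ if $q=2$. In particular it is non-Desarguesian, and its code is not additively equivalent to a code linear over any larger field.

**(b)** $\mathrm{PG}(hk-1,q)$ contains a pseudo-arc of size $m+1$ in which *every* subfamily of more than $3\sqrt Q+k$ members has kernel $\mathbb F_q$. So no Desarguesian spread contains more than $3\sqrt Q+k$ of its members.

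This replaces the constant $1/h$ of [PS] by $1/2$ and removes both hypotheses on $q$. For $q$ even and $h$ odd, it improves the leading constant of every earlier construction known to me.

For odd $q$, the code in (b) is a one-coordinate extension of a code of the type studied in [Ne], using Sheekey's twist [Sh]. In that case the new points are the extra members and the determination of the kernels. The choice of evaluation sets and extra coordinates follows the linear constructions of [RL] and [BPR].

**Proposition 2.** Let $q=2^e$ with $e\ge3$ odd. The pseudo-arc of [PS] in $\mathrm{PG}(5,q)$ is incomplete. It extends to a non-Desarguesian pseudo-arc of size $(q^2+q)/2+2$.

**Theorem 3.** Let $p\ge5$ be prime, $p\ne7$. Every pseudo-oval in $\mathrm{PG}(5,p)$ is a pseudo-conic.

Thus no non-Desarguesian pseudo-arc attains Thas's bound in $\mathrm{PG}(5,p)$. By [PT, §8.7], every translation generalized quadrangle of order $(p^2,p^2)$ is therefore classical.

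**Corollary 4.** For the same primes and every $k\ge4$, a pseudo-arc of lines in $\mathrm{PG}(2k-1,p)$ has at most $p^2+k-3$ members. For $k=4$ this is sharp: an additive MDS code over $\mathbb F_{p^2}$ with $p^8$ words has length at most $p^2+1$.

**What is not achieved.** I do not obtain non-Desarguesian pseudo-arcs of size $(1-o(1))Q$. For even $h$ and $\sqrt Q\ge 2k+1$, the construction of [PS] over $\mathbb F_{\sqrt Q}$ is still longer than that of Theorem 1, by about $\sqrt Q/2$. The case $p=7$ of Theorem 3 remains open.

## 2. The constructions

We work dually. Let $W$ be an $\mathbb F_q$-space of size $Q^k$, with at least $k$ subspaces $W_i$ of index at most $Q$, any $k$ of which intersect in $0$. Then each index equals $Q$, and the annihilators $W_i^\perp\subset W^*$ form a pseudo-arc. Transposing with respect to the absolute trace identifies its kernel with the additive endomorphisms of $W$ that preserve every $W_i$.

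Let $P_d$ be the space of polynomials $f=\sum f_ix^i\in F[x]$ of degree at most $d$, where $d\ge2$. We define a set $A\subset F$ of size $m$, an $F$-linear surjection $e_d:P_d\to F^2$, and $\mathbb F_q$-subspaces $L,L'\subset F^2$ of size $Q$.

**Odd $q$.** Let $A$ be the set of nonzero squares. Choose distinct nonsquares $\eta,\eta'$ and put
$$e_d(f)=(f_d,(-1)^df_0),\qquad L=\{(u,\eta u^q):u\in F\},\qquad L'=\{(u,\eta' u^q):u\in F\}.$$

**Even $q$.** Let $A$ be the set of elements of absolute trace $0$. Write $\operatorname{Tr}=\operatorname{Tr}_{F/\mathbb F_q}$, choose $\delta\in\mathbb F_q$ with $\operatorname{Tr}_{\mathbb F_q/\mathbb F_2}\delta=1$, and put
$$e_d(f)=(f_d,f_{d-1}),\qquad L=\{(\operatorname{Tr}u,\ \delta u):u\in F\}.$$
If $q>2$, choose $\theta\in F\setminus A$ with $\operatorname{Tr}\theta\ne\delta$ and put $L'=\{(u,\theta u):u\in F\}$. If $q=2$, omit $L'$ throughout.

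**Lemma 2.1.** Let $0\ne f\in P_d$.

1. If $e_d(f)\in L\cup L'$, then $f$ has at most $d-1$ roots in $A$.
2. If $e_d(f)=0$, then $f$ has at most $d-2$ roots in $A$.
3. We have $L\cap L'=0$. If $\lambda\in F$ and $\lambda L\subseteq L$, then $\lambda\in\mathbb F_q$.

*Proof.* Call $s$ the slope of a vector $(c,cs)$ with $c\ne0$. If $f=c\prod_{i=1}^d(x-t_i)$ with all $t_i\in A$, then $e_d(f)$ has slope $\prod t_i$ for odd $q$ and $\sum t_i$ for even $q$. In both cases the slope lies in $A$.

For odd $q$, the slopes occurring in $L$ and $L'$ are nonsquares. For even $q$, each slope $s$ occurring in $L$ has $\operatorname{Tr}s=\delta$, so $s\notin A$. The only slope in $L'$ is $\theta\notin A$. This proves (1).

For (2), the kernel of $e_d$ consists of the polynomials $wg$ with $\deg g\le d-2$. Here $w=x$ for odd $q$ and $w=1$ for even $q$, so $w$ has no root in $A$.

In (3), $L\cap L'=0$ because $\eta\ne\eta'$, respectively $\operatorname{Tr}\theta\ne\delta$. For odd $q$, the inclusion $\lambda L\subseteq L$ gives $\lambda^q=\lambda$. For even $q$, the first coordinate gives $\lambda\mathbb F_q\subseteq\mathbb F_q$. ∎

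In both constructions below, $W$ is a space of polynomials and $W_t=\{f\in W:f(t)=0\}$. An additive endomorphism $\phi$ of $W$ that preserves $W_t$ induces an additive map $\phi_t:F\to F$ with
$$(\phi f)(t)=\phi_t(f(t)).$$

### Proof of Theorem 1(a)

Take $W=P_{k-1}$, with the subspaces $W_t$ for $t\in A$, together with $e_{k-1}^{-1}(L)$ and $e_{k-1}^{-1}(L')$. By Lemma 2.1, any $k$ of them intersect in $0$. This gives a pseudo-arc of the stated size.

Let $\phi$ be in its kernel, and let $a,b,c,c'\in A$ be distinct. Since $m\ge k+2$, there is a polynomial $g$ of degree $k-2$ whose roots are $k-2$ further elements of $A$. For $f=g\cdot(x-c)$, the space $Ff$ is an intersection of $k-1$ subspaces $W_t$, so $\phi$ preserves it. Hence
$$\phi_b(\mu z)=\mu\,\phi_a(z)\quad(z\in F),\qquad \mu=f(b)/f(a).\tag{1}$$
Comparing this with the same identity for $g\cdot(x-c')$ shows that $\phi_a$ commutes with multiplication by
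$$\frac{(b-c)(a-c')}{(a-c)(b-c')}.$$

As $c'$ varies, this takes $m-3$ values other than $0$ and $1$. The scalars commuting with $\phi_a$ therefore form a subfield with at least $m-1$ elements. The hypotheses force $Q\ge16$, so $m-1>\sqrt Q$ and this subfield is $F$.

Thus $\phi_a$ is multiplication by some $\lambda\in F$. By (1), so is every $\phi_b$, and hence $\phi=\lambda$. Finally $\lambda L\subseteq L$, so $\lambda\in\mathbb F_q$. ∎

### Proof of Theorem 1(b)

Take $W=e_k^{-1}(L)\subset P_k$, with the subspaces $W_t$ for $t\in A$, together with $\ker e_k$. Then $|W|=Q^k$, and Lemma 2.1 gives a pseudo-arc of size $m+1$.

Suppose $\phi$ preserves $W_t$ for all $t\in S$, where $S\subseteq A$ and $|S|>3\sqrt Q+k-1$. Choose $k-3$ elements of $S$, and let $g$ be the monic polynomial of degree $k-3$ with these roots. Let $S'$ be the rest of $S$, so $|S'|>3\sqrt Q+2\ge14$. Put
$$W'=\{f\in P_3:gf\in W\}.$$
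The space $gW'$ is $\phi$-invariant. Define $\psi$ on $W'$ by $\phi(gf)=g\,\psi f$. For $t\in S'$,
$$(\psi f)(t)=\psi_t(f(t)),\qquad\text{where }\psi_t(y)=g(t)^{-1}\phi_t(g(t)y).$$

Let $w$ be as in the proof of Lemma 2.1. Then $W'$ contains $Fw$ and $Fxw$. Also $e_k$ maps $gP_3$ onto $F^2$, and $L$ contains a vector with both coordinates nonzero. So $W'$ contains a cubic $f^*$ coprime to $w$.

Every additive map on $F$ is uniquely an $F$-linear combination of the maps $y\mapsto y^r$, with $r\in\{1,p,\dots,Q/p\}$. Write
$$\psi_t(y)=\sum_rc_r(t)y^r,\qquad \psi(yw)=\sum_ry^ru_r,\qquad\psi(yxw)=\sum_ry^rv_r,$$
with $u_r,v_r\in P_3$. Evaluation at $t\in S'$ gives
$$u_r(t)=c_r(t)w(t)^r,\qquad v_r(t)=t^ru_r(t).\tag2$$

If $r>\sqrt Q$, put $r'=Q/r$. The polynomial $v_r^{r'}-xu_r^{r'}$ vanishes on $S'$ and has degree less than $|S'|$, so it is zero. Comparing degrees modulo $p$ gives $u_r=0$.

If $r\le\sqrt Q$, then in the same way $v_r=x^ru_r$ as polynomials. So $u_r=0$ for $r>3$, and $\deg u_r\le3-r$ otherwise.

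Only $u_1$ and, when $p\le3$, $u_p$ can now be nonzero. If $p\le 3$, then (2) gives
$$w^p\,\psi f^*=u_1w^{p-1}f^*+u_p(f^*)^p$$
on $S'$. All degrees are at most $9$, so this is a polynomial identity. If $u_p\ne0$, the last term has degree at least $3p$ and the other two have smaller degree. Hence $u_p=0$.

In every characteristic we now have $w\,\psi f^*=u_1f^*$ on $S'$, and hence identically. Therefore $w\mid u_1$ and $\deg u_1\le\deg w$, so $u_1=\lambda w$ for some $\lambda\in F$. By (2), $\psi_t=\phi_t=\lambda$ for all $t\in S'$.

Any two elements of $S$ lie in a common choice of $S'$, so $\phi_t=\lambda$ for all $t\in S$. Since $|S|>k$, this gives $\phi=\lambda$. Then $\lambda L\subseteq L$, so $\lambda\in\mathbb F_q$. ∎

### Proof of Proposition 2

Let $W$ be the space of binary quintic forms over $\mathbb F_q$. In dual form, each member of the pseudo-arc of [PS] consists of the multiples of a quadratic form $g$ that is irreducible or a square. There are $(q^2+q)/2+1$ members. The pseudo-arc is non-Desarguesian by [PS], since $q\ge7$.

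Add the $4$-dimensional subspace of forms
$$f=(ax+by)x^4+(cx+dy)y^4 .$$
We must show that no such $f\ne0$ is divisible by two non-proportional forms $g_1,g_2$ of the above kind.

If $ad=bc$, then $f=\ell_1\ell_2^4$ with $\ell_1,\ell_2$ linear over $\mathbb F_q$, and the claim is clear.

If $ad\ne bc$, the partial derivatives of $f$ have no common zero, so $f$ is separable. Both $g_i$ must then be irreducible. The roots of $f$ satisfy $t^4=(ct+d)/(at+b)$. So the cross-ratio $\lambda$ of any four roots satisfies $\lambda^4=\lambda$, which gives $\lambda\in\mathbb F_4\setminus\mathbb F_2$. But the cross-ratio of two conjugate pairs lies in $\mathbb F_q$, and $\mathbb F_4\not\subseteq\mathbb F_q$. ∎

## 3. Pseudo-ovals in PG(5,p)

Let $p$ be an odd prime, $Q=p^2$ and $V=\mathbb F_p^6$. Let $\{\pi_s\}$ be a pseudo-oval, and put $Z=\bigcup_s\pi_s$. Write $\mathbb PU$ for the set of projective points of a space $U$. We use two standard facts ([Th], [PT, §8.7]).

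**(T1)** Each $\pi_s$ lies in a unique $4$-space $T_s$, its *tangent space*, that meets every other member trivially. The spaces $T_s/\pi_s$ and $(\pi_s+\pi_t)/\pi_s$, for $t\ne s$, form a spread of $V/\pi_s$.

**(T2)** Since $p$ is odd, every vector outside $Z$ lies in $0$ or $2$ tangent spaces. Thus any three tangent spaces intersect in $0$. The spaces $\pi_a$ and $T_a\cap T_l$, for $l\ne a$, form a spread of $T_a$.

For $l\ne s$, let $\tau_{ls}:\pi_s\to V/T_l$ be the natural isomorphism. Put
$$\chi(v)=\#\{l:v\in T_l\}-1 .$$
Then $\chi=0$ on $Z\setminus\{0\}$, and $\chi=\pm1$ outside $Z$.

The plan is to use $\chi$ to split each line $\mathbb P\pi_s$ into two halves compatibly with all the maps $\tau_{ls}$. These splittings then determine an $\mathbb F_{p^2}$-structure on $V$.

The first step uses character sums, in the spirit of Gluck's work on planar functions of prime order [Gl].

**Lemma 3.1.** Let $a\ne s$, and let $y\in\pi_a$ and $v\in\pi_s$ be nonzero. The sign $K(y,v)=\chi(y+v)$ depends only on the projective points of $y$ and $v$. Moreover $\sum_{y\in\mathbb P\pi_a}K(y,v)=0$.

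*Proof.* Let $\zeta=e^{2\pi i/p}$, and let $\alpha$ be a nonzero linear functional on $\pi_a$. For $l\ne a$, let $\xi_l\in V^*$ be the extension of $\alpha$ that vanishes on $T_l$. For $u\in V$ put
$$G(u)=\sum_{l\ne a}\zeta^{\xi_l(u)}=\sum_{y\in\pi_a}\#\{l\ne a:u-y\in T_l\}\,\zeta^{\alpha(y)}.\tag3$$
There are three cases.

- If $u\in\pi_a$, then $|G(u)|=Q$.
- If $u\in T_a\setminus\pi_a$, every count in (3) equals $1$, so $G(u)=0$.
- If $u\notin T_a$, then $u+\pi_a$ contains exactly one vector of $Z$, by (T1). So exactly one count is odd, and $G(u)$ is congruent to a power of $\zeta$ modulo $2\mathbb Z[\zeta]$. For $u=v$, this power is $1$.

Define two functions on $V^*$:
$$r(\xi)=\#\{(l,l'):\xi_l-\xi_{l'}=\xi\},\qquad r_0=Q\,1_{\{0\}}+1_{\pi_a^\perp}-1_{T_a^\perp}.$$
The Fourier transform of $r$ is $|G|^2$. In the three cases above, the Fourier transform of $r_0$ equals $Q^2$, $0$ and $Q$. So the two transforms agree modulo $2$. As $|V|$ is odd, inversion gives $r\equiv r_0\pmod 2$.

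Now $r(0)\ge Q=r_0(0)$, and $r_0\in\{0,1\}$ elsewhere, so $r\ge r_0$. Both functions have sum $Q^2$. Hence $r=r_0$, and $G(v)\overline{G(v)}=p^2$.

There is only one prime of $\mathbb Z[\zeta]$ above $p$, so $G(v)/p$ is an algebraic integer. All its conjugates have modulus $1$, so it equals $\pm\zeta^j$ for some $j$. Since $G(v)\equiv1\pmod2$, we get $G(v)=\pm p$.

By (3), $G(v)=\sum_{y\in\pi_a}\chi(v-y)\zeta^{\alpha(y)}$. Replacing $\alpha$ by a nonzero multiple applies a Galois automorphism to this rational number, and so leaves it unchanged. By Fourier inversion, the function $y\mapsto\chi(v-y)$ is invariant under $\mathbb F_p^*$. As $\chi$ is also invariant under scalars, the first claim follows.

Each $T_l$ with $l\ne a$ meets $v+\pi_a$ exactly once, so $\sum_{y\in\pi_a}\chi(v+y)=0$. Since $\chi(v)=0$, the second claim follows. ∎

**Lemma 3.2.** For fixed nonzero $y\in\pi_a$, and $v\in Z\setminus\pi_a$, the sign $K(y,v)$ depends only on $v+T_a$.

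*Proof.* For $u\notin T_a$, let $z$ be the vector of $Z$ in $u+\pi_a$, and put $\sigma(u)=K(y,z)$. By Lemma 3.1, the sum $\sum_{\mu\in\mathbb F_p}\chi(u+\mu y)$ equals $(p-1)\sigma(u)$ if $u-z\in\langle y\rangle$, and $-\sigma(u)$ otherwise. In both cases
$$\sum_{\mu\in\mathbb F_p}\chi(u+\mu y)\equiv-\sigma(u)\pmod p.\tag4$$

Let $t\in T_a\setminus\pi_a$ and $U=\langle t,y\rangle$. Each of the $p$ points of $\mathbb PU$ other than $\langle y\rangle$ lies in exactly one $T_l$ with $l\ne a$. These $p$ indices are distinct, because $y\notin T_l$.

For these indices, $|T_l\cap(u+U)|$ is $0$ or $p$. For the other $Q-p$ indices $l\ne a$ it is $1$, and for $l=a$ it is $0$. Hence the sum of $\chi$ over $u+U$ is divisible by $p$. By (4),
$$\sum_{\lambda\in\mathbb F_p}\sigma(u+\lambda t)\equiv0\pmod p .$$
A sum of $p$ signs is divisible by $p$ only if all the signs agree. So $\sigma$ is constant on each coset of $T_a$ on which it is defined. ∎

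For each $a$ we therefore have a $\pm1$ matrix $E_a$, with rows indexed by $\mathbb P(V/T_a)$ and columns by $\mathbb P\pi_a$, such that
$$K(y,v)=E_a(\tau_{as}v,\,y)\qquad(y\in\mathbb P\pi_a,\ v\in\mathbb P\pi_s,\ s\neq a).\tag5$$
By Lemma 3.1 and the symmetry of $K$, all its row and column sums are zero.

**Lemma 3.3.** Each $E_a$ has rank one.

*Proof.* Let $\mathcal H_s$ and $\mathcal H_l'$ be the spaces of real functions with sum zero on $\mathbb P\pi_s$ and on $\mathbb P(V/T_l)$. Put $\mathcal H=\bigoplus\mathcal H_s$ and $\mathcal H'=\bigoplus\mathcal H'_l$.

Let $B$ be the block matrix whose $(l,s)$ block is the permutation matrix of $\tau_{ls}$ for $l\ne s$, and zero for $l=s$. Let $E=\operatorname{diag}(E_a)$. Both map $\mathcal H$ to $\mathcal H'$, and their transposes map $\mathcal H'$ to $\mathcal H$.

The diagonal blocks of $M=B^{\mathsf T}B$ are $QI$. For points $y,v$ on different members, $M(y,v)$ counts the tangent spaces that meet the line $yv$ in one of its other $p-1$ points. Thus $M(y,v)=(p-1)(1+K(y,v))$. All-one blocks vanish on $\mathcal H$, so (5) gives
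$$B^{\mathsf T}B=QI+(p-1)E^{\mathsf T}B\quad\text{on }\mathcal H .$$
Hence $B:\mathcal H\to\mathcal H'$ is invertible, $(p-1)E=B-Q(B^{\mathsf T})^{-1}$, and
$$(p-1)^2E^{\mathsf T}E=M-2QI+Q^2M^{-1}.\tag6$$

Let $\mu>0$ be an eigenvalue of $E^{\mathsf T}E$, with eigenspace $\mathcal U\subseteq\mathcal H$. By (6), $\mathcal U$ is $M$-invariant. Since $E^{\mathsf T}E$ is block diagonal, $\mathcal U$ is a direct sum of subspaces of the $\mathcal H_s$. Therefore
$$\operatorname{tr}(M|_{\mathcal U})=Q\dim\mathcal U .$$

By (6), the eigenvalues of $M$ on $\mathcal U$ lie in $\{\kappa,Q^2/\kappa\}$, where $\kappa>Q$ satisfies
$$(p-1)^2\mu=(\kappa-Q)^2/\kappa .$$
The trace identity shows that both occur, and that their multiplicities $m_1,m_2$ satisfy $\kappa=Qm_2/m_1$.

So $\kappa$ and $Q^2/\kappa$ are rational eigenvalues of an integer matrix, and hence integers. It follows that $\kappa\in\{p^3,p^4\}$, and so $\mu\in\{p,(p+1)^2\}$.

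Finally, $\operatorname{tr}(E_a^{\mathsf T}E_a)=(p+1)^2$ is not divisible by $p$. So $(p+1)^2$ is an eigenvalue of $E_a^{\mathsf T}E_a$, and all its other eigenvalues are zero. ∎

Write $E_a(x,y)=\theta_a(x)\epsilon_a(y)$, where $\theta_a$ and $\epsilon_a$ take values $\pm1$. These functions split $\mathbb P(V/T_a)$ and $\mathbb P\pi_a$ into two *halves* of size $(p+1)/2$.

Call a linear isomorphism between any two of the spaces $\pi_s$, $V/T_l$ *admissible* if it maps halves to halves. By (5) and the symmetry of $K$,
$$\theta_a(\tau_{as}v)\,\epsilon_a(y)=\theta_s(\tau_{sa}y)\,\epsilon_s(v).$$
So $\theta_a\circ\tau_{as}=\pm\epsilon_s$, and **every $\tau_{as}$ is admissible**. In particular, all these spaces are admissibly isomorphic.

Let $\Gamma\le\mathrm{PGL}_2(p)$ be the group induced by the admissible automorphisms of one of these spaces. Let $\Gamma_0$ be the subgroup, of index at most $2$, that preserves each half.

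**Lemma 3.4.** The two halves are the orbits of $\Gamma_0$.

*Proof.* Let $y,y'\in\mathbb P\pi_a$ lie in the same half. Choose $s\ne a$ and $v\in\mathbb P\pi_s$ with $K(y,v)=1$. Then $K(y',v)=1$ as well. So there are $l,l'\notin\{a,s\}$ such that $T_l$ meets the line $yv$ and $T_{l'}$ meets the line $y'v$. The admissible map $\tau_{l'a}^{-1}\tau_{l's}\tau_{ls}^{-1}\tau_{la}$ sends $y$ to $y'$, and therefore preserves each half. ∎

**Lemma 3.5.** $\Gamma_0$ cannot be $A_4$ or $S_4$ acting regularly on each half.

*Proof.* Suppose it is. Then $(p+1)/2\ge12$, and an admissible map is determined by the image of one nonzero vector.

We first show that if $T_l\cap T_{l'}$ meets $\pi_s+\pi_t$ nontrivially, where $l\ne l'$ and $s\ne t$, then it is contained in $\pi_s+\pi_t$. Write a nonzero common vector as $y-v$, with $y\in\pi_s$ and $v\in\pi_t$. Then $y,v\ne0$ and $l,l'\notin\{s,t\}$. Both $\tau_{lt}^{-1}\tau_{ls}$ and $\tau_{l't}^{-1}\tau_{l's}$ send $y$ to $v$, so they are equal. Hence $T_l$ and $T_{l'}$ meet $\pi_s+\pi_t$ in the same $2$-space, which must be $T_l\cap T_{l'}$.

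It follows that, for $s\ne a$, the isomorphism $T_a\to V/\pi_s$ carries the spread of (T2) onto the spread of (T1).

Fix $a\ne b$ and put $R=T_a\cap T_b$. For $s\ne a,b$, let $\beta_s:T_a\to T_b$ be the projection along $\pi_s$. It is an isomorphism of spreads that fixes $R$ pointwise. These $Q-1$ maps are distinct, since $\pi_s=(1-\beta_s)T_a$.

Under the identifications $T_a/R=V/T_b$ and $T_b/R=V/T_a$, the map $\beta_s$ induces the admissible map $-\tau_{as}\tau_{bs}^{-1}$. Two indices $s,t$ induce the same map exactly when $\pi_s+R=\pi_t+R$. For each $s$ this holds for exactly one $t\ne s$, because the image of $R$ in $V/\pi_s$ is a spread element $(\pi_s+\pi_t)/\pi_s$ with $t\ne a,b$.

Let $H$ be the group generated by the maps $\beta_t^{-1}\beta_s$. Its image $\bar H$ in $\mathrm{GL}(T_a/R)$ consists of admissible maps and has order at least $(Q-1)/2$. The kernel of $H\to\bar H$ is nontrivial. It has the form $1+N$, for an $\mathbb F_p$-subspace $N\subseteq\operatorname{Hom}(T_a/R,R)$, and conjugation shows that $N\bar H=N$.

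Every nonzero $n\in N$ is invertible. Indeed, if $1+n$ fixes a vector outside $R$, it preserves the spread element $Y$ through that vector. Then $nY\subseteq Y\cap R=0$, so $n=0$.

Thus $\dim N\le2$. For $0\ne n\in N$, the group $\bar H$ lies in $n^{-1}N$, a space of dimension at most $2$ that contains the identity. So $\bar H$ is abelian. Its image in $\Gamma$ has order at least $(p+1)/2\ge12$. Hence $\Gamma_0$ has an abelian subgroup of order at least $6$, which is impossible in $S_4$. ∎

### Proof of Theorem 3

Let $p\ge5$ and $p\ne7$. An element of order $p$ in $\mathrm{PGL}_2(p)$ has an orbit of length $p$. So $|\Gamma_0|$ is prime to $p$, by Lemma 3.4.

By Dickson's classification [Di], $\Gamma_0$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. On the projective line over $\overline{\mathbb F}_p$, the non-regular orbits of the last three groups have sizes
$$(4,4,6),\qquad(6,8,12),\qquad(12,20,30).$$
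Our group has two orbits of the same size $(p+1)/2\ne4$, so in these three cases both would be regular. Lemma 3.5 excludes $A_4$ and $S_4$. The group $A_5$ would require $p=119$, which is not prime. The Klein four-group is excluded because $(p+1)/2\nmid4$.

Therefore $\Gamma_0$ has a characteristic cyclic subgroup of order at least $3$. Its two fixed points over $\mathbb F_{p^2}$ form a $\Gamma$-invariant pair. They are not defined over $\mathbb F_p$, since both halves have size at least $3$.

Fix a nonsquare $\nu\in\mathbb F_p$. The two fixed points are the eigenlines of an $\mathbb F_p$-linear operator with square $\nu$, which is unique up to sign. Transporting it by admissible maps gives operators $I_s$ on $\pi_s$ and $J_l$ on $V/T_l$, each well defined up to sign, with
$$\tau_{ls}I_s=\pm J_l\tau_{ls}.\tag7$$
This also holds for $l=s$ if we put $\tau_{ss}=0$.

By (T2), we may identify $V$ with $V/T_1\oplus V/T_2\oplus V/T_3$, for three indices called $1,2,3$. Consider the four operators
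$$J=J_1\oplus(\pm J_2)\oplus(\pm J_3).$$
By (7), each $\pi_s$ is invariant under at least one of them, with $J|_{\pi_s}=\pm I_s$. As $Q+1\ge26$, a single $J$ serves for at least seven members.

Fix any $l$, and let $\rho:V\to V/T_l$ be the quotient map. By (7), on each of those seven members one of the two maps $\rho J\pm J_l\rho$ vanishes. One of the two maps therefore vanishes on three members, and hence on $V$. So every $T_l$ is $J$-invariant.

The nonzero vectors of $\pi_s$ are exactly the vectors that lie in $T_s$ and in no other tangent space. So every $\pi_s$ is $J$-invariant too.

Since $J^2=\nu$, the operator $J$ makes $V$ a $3$-dimensional space over $\mathbb F_{p^2}$. The $\pi_s$ then form an oval of $\mathrm{PG}(2,p^2)$. By Segre's theorem [Se1], this oval is a conic. ∎

### Proof of Corollary 4

Suppose a pseudo-arc has $p^2+k-2$ members. Projecting from $k-4$ of them gives a pseudo-arc of $p^2+2$ lines in $\mathrm{PG}(7,p)$. Its projection from any member is a pseudo-oval, which is Desarguesian by Theorem 3.

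We use the case $h=2$, $k=4$ of [AB, Theorem 1.2]. It states that a pseudo-arc of more than $p+4$ lines in $\mathrm{PG}(7,p)$ is Desarguesian if its projections from two distinct members are.

We thus obtain an arc of $p^2+2$ points in $\mathrm{PG}(3,p^2)$. This contradicts Segre's bound $Q+1$ for arcs in $\mathrm{PG}(3,Q)$ with $Q>3$ odd [Se2]. For $k=4$, the twisted cubic over $\mathbb F_{p^2}$ attains the bound. ∎

## References

- [AB] S. Adriaensen, S. Ball, *On additive MDS codes with linear projections*, arXiv:2209.09767.
- [BGL] S. Ball, G. Gamboa, M. Lavrauw, *On additive MDS codes over small fields*, Adv. Math. Commun. 17 (2023).
- [BP] J. Bamberg, T. Penttila, *Transitive eggs*, Innov. Incidence Geom. 4 (2006).
- [BPR] P. Beelen, S. Puchinger, J. Rosenkilde, *Twisted Reed–Solomon codes*, arXiv:2107.06945.
- [CTW] L. R. A. Casse, J. A. Thas, P. R. Wild, *$(q^n+1)$-sets of PG$(3n-1,q)$, generalized quadrangles and Laguerre planes*, Simon Stevin 59 (1985).
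- [Di] L. E. Dickson, *Linear Groups*, Teubner, 1901.
- [Gl] D. Gluck, *A note on permutation polynomials and finite geometries*, Discrete Math. 80 (1990).
- [Ne] A. Neri, *Twisted linearized Reed–Solomon codes: a skew polynomial framework*, arXiv:2105.10451.
- [NS] A. Neri, P. Santonastaso, *Skew polynomial representations of matrix algebras and applications to coding theory*, arXiv:2512.08602.
- [PS] F. Pavese, P. Santonastaso, *On pseudo-arcs from normal rational curve and additive MDS codes*, arXiv:2602.23130.
- [PT] S. E. Payne, J. A. Thas, *Finite Generalized Quadrangles*, 2nd ed., EMS, 2009.
- [RL] R. M. Roth, A. Lempel, *A construction of non-Reed–Solomon type MDS codes*, IEEE Trans. Inform. Theory 35 (1989).
- [Se1] B. Segre, *Ovals in a finite projective plane*, Canad. J. Math. 7 (1955).
- [Se2] B. Segre, *Curve razionali normali e k-archi negli spazi finiti*, Ann. Mat. Pura Appl. 39 (1955).
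- [Sh] J. Sheekey, *A new family of linear maximum rank distance codes*, Adv. Math. Commun. 10 (2016).
- [Th] J. A. Thas, *The m-dimensional projective space $S_m(M_n(GF(q)))$ over the total matrix algebra $M_n(GF(q))$*, Rend. Mat. (6) 4 (1971).
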